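\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\inv}{^{-1}}
\newcommand{\sect}[1]{\par\vskip 7mm\pagebreak[3]\textbf{#1}\par\nopagebreak}
\newcommand{\stm}[1]{\par\vskip 3pt\textsc{#1}}
\newcommand{\pf}[1]{\par\noindent\textsc{#1}}
\newcommand{\qed}{$\quad\square$\par}

\begin{document}
\setlength{\parskip}{3pt plus 3pt}

\begin{center}
{\Large\bf ENTIRE LOOPS AND THE\\[2mm] BARANOVSKY--GINZBURG THEOREM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{1. Introduction}

Let $G$ be a connected complex semisimple group with Lie algebra $\g$.
Denote by $G[[z]]\subset G((z))$ its groups of points over formal power
series and over formal Laurent series. Fix $q\in\C$ with $0<|q|<1$. The
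orbits of the action
\[
{}^g a=g(qz)\,a(z)\,g(z)\inv \tag{1.1}
\]
of $G((z))$ on itself are the \emph{twisted conjugacy classes}, and those
that meet $G[[z]]$ are said to be \emph{integral}.

A holomorphic map $a:\C^*\to G$ defines a holomorphic principal $G$-bundle
$P_a$ on the elliptic curve $\E=\C^*/q^\Z$, namely the quotient of
$\C^*\times G$ by $(z,x)\mapsto(qz,a(z)x)$. One calls $a$ a
\emph{multiplier} of any bundle isomorphic to $P_a$. The isomorphisms
$P_a\to P_b$ are the holomorphic maps $g:\C^*\to G$ with ${}^ga=b$.

By an \emph{entire loop} we mean a holomorphic map $\C\to G$. Such a map is
both a multiplier and, through its Taylor series, an element of $G[[z]]$.
The purpose of this note is to give a short proof of the following theorem
of Baranovsky and Ginzburg [BG].

\stm{Theorem 1.2.} \emph{Every integral twisted conjugacy class contains an
entire loop $a$. The assignment $a\mapsto P_a$ induces a bijection from the
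integral classes in $G((z))$ to the isomorphism classes of topologically
trivial semistable $G$-bundles on $\E$. It identifies the stabilizer of $a$
in $G((z))$ with $\operatorname{Aut}P_a$.}

This is the map constructed in [BG], since the representatives used there
are polynomial in $z$, hence entire. It is visibly functorial in $G$.

The words ``topologically trivial'' do not appear in [BG]. If $G$ is simply
connected, as in the later application [BEG], every $G$-bundle on $\E$ is
topologically trivial and the two statements agree. For general $G$ the
statement of [BG] needs this correction: their map is not surjective for
$PGL_2$ (example 4.1). The missing bundles are accounted for as follows.

\stm{Theorem 1.3.} \emph{Let $m\ge1$ be an integer annihilating $\pi_1(G)$,
let $z=w^m$, and choose $p$ with $p^m=q$. The bijection of theorem 1.2
extends to a bijection between the twisted conjugacy classes in $G((z))$
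that become integral in $G((w))$, for $p$-twisted conjugation, and the
isomorphism classes of all semistable $G$-bundles on $\E$.}

The proof in [BG] rests on normal forms. A loop is first made ``aligned'',
and then, on a finite covering, constant and ``reduced''. This yields a
connection with finite monodromy along one cycle, for which all holomorphic
sections of associated bundles are flat. Both injectivity and surjectivity
are deduced from that special connection. We know of no other proof for
general $G$. For $GL_n$ the result is part of the theory of $q$-difference
equations, see [Sa], [PR], and other classical groups are treated in [L].
The finer structure of semistable bundles on $\E$ is studied in [FM], [LN]
and [FGL].

Our proof of theorem 1.2 needs no normal form for formal loops, no finite
covering and no special connection. It rests on two observations. First, if
all entire loops are admitted as representatives, a representative is found
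by truncation, and injectivity becomes Riemann's theorem on removable
singularities (\S2). Second, for simply connected $G$, an \emph{arbitrary}
holomorphic connection gives an entire multiplier by one explicit formula
(\S3). Section 4 concerns only example 4.1 and theorem 1.3.

Several ingredients are old, although we prove them. The iteration and the
estimates of \S2 are standard tools for Fuchsian $q$-difference systems, cf.\
[Bi], [Sa]. Lemma 3.2 is essentially due to Weil [W] and Atiyah [A]. Lemma
3.3 is in [BG], and its derivation from the adjoint bundle follows [AzB] and
[B, Proposition 2.3]. The idea of untwisting the monodromy by a power of $z$
is taken from [BG, Theorem 4.3], where it is applied to monodromy of finite
order.

\sect{2. From formal loops to entire loops.}

In this section $G$ may also be $GL_n$. Embed $G$ as a closed subgroup of
some $SL_r$. Then $G$ is cut out by polynomial equations in the space $M$ of
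$r\times r$ matrices, which we equip with an operator norm.

\stm{Proposition 2.1.} \emph{Every $a\in G[[z]]$ is twisted conjugate to an
entire loop.}

\pf{Proof.} Write $a=a_0\exp(\sum_{k\ge1}x_kz^k)$ with $a_0\in G$ and
$x_k\in\g$. Choose $N\ge1$ with $|q|^N\|a_0\|\,\|a_0\inv\|<1$. The loop
$b=a_0\exp(\sum_{1\le k<N}x_kz^k)$ is entire, and $b\equiv a \bmod z^N$. It
suffices to find a fixed point in $G[[z]]$ of the linear operator
\[
\Phi: M[[z]]\to M[[z]],\qquad f(z)\mapsto b(z)\inv f(qz)\,a(z).
\]
This operator preserves each $z^kM[[z]]$, and acts on
$z^kM[[z]]/z^{k+1}M[[z]]$ by $f\mapsto q^ka_0\inv fa_0$. Hence its
eigenvalues on each finite dimensional space $z^NM[[z]]/z^lM[[z]]$, $l>N$,
have modulus less than $1$. Since $\Phi(1)-1\in z^NM[[z]]$, the sequence
\[
\Phi^j(1)=1+\sum_{0\le i<j}\Phi^i\bigl(\Phi(1)-1\bigr)
\]
converges coefficientwise to a fixed point $g$ of $\Phi$. Each $\Phi^j(1)$
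lies in $G[[z]]$, and the equations of $G$ pass to coefficientwise limits.
Thus $g\in G[[z]]$ and ${}^ga=b$. \qed

\stm{Proposition 2.2.} \emph{If $a$ and $b$ are entire loops, the equation
${}^ga=b$ has the same solutions $g$ in $G((z))$ as among holomorphic maps
$\C^*\to G$.}

This is a consequence of a linear statement.

\stm{Lemma 2.3.} \emph{Let $W$ be a finite dimensional vector space and
$A:\C\to GL(W)$ a holomorphic map. Consider the equation $f(z)=A(z)f(qz)$.}

(i) \emph{Every solution $f\in W((z))$ converges on $\C^*$.}

(ii) \emph{Every holomorphic solution $f:\C^*\to W$ has at most a pole at $0$.}

\pf{Proof.} (i) Write $A=\sum_{i\ge0}A_iz^i$ and $f=\sum_{k\ge k_0}f_kz^k$,
so that $f_k=\sum_{j\le k}q^jA_{k-j}f_j$. Fix $\rho>0$ and put
$K=\sum_i\|A_i\|\rho^i<\infty$. Then
\[
S_n:=\sum_{k\le n}\|f_k\|\rho^k\;\le\;\sum_{j\le n}K|q|^j\,\|f_j\|\rho^j .
\]
We have $K|q|^j\le\frac12$ for all but finitely many $j\ge k_0$. Therefore
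$S_n\le C+\frac12S_n$ with $C$ independent of $n$, and the sums $S_n$ are
bounded.

(ii) Choose $N$ such that $|q|^N\|A(z)\inv\|\le1$ for $|z|\le1$. Then
$h=z^Nf$ satisfies $\|h(qz)\|\le\|h(z)\|$ for $0<|z|\le1$. So on the
punctured unit disc $\|h\|$ is bounded by its maximum on the annulus
$|q|\le|z|\le1$, and $h$ extends holomorphically to $0$. \qed

\pf{Proof of proposition 2.2.} Apply the lemma to $W=M$ and
$A(z):f\mapsto b(z)\inv f\,a(z)$. A convergent Laurent series satisfies the
equations of $G$ if and only if its sum does. \qed

\sect{3. Semistable bundles and entire multipliers.}

Besides basic facts about bundles on a Riemann surface, we use three
standard results.

(A) A $G$-bundle $P$ on a compact Riemann surface is semistable if and only
if the degree zero vector bundle $\ad P=P\times^G\g$ is semistable, that is,
has no subbundle of positive degree. See [RR], or [AnB, Proposition 2.10].

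(B) The obstruction $o(P)\in H^2(\E,\pi_1(G))=\pi_1(G)$ to lifting $P$ to a
holomorphic bundle for the universal cover of $G$ vanishes if and only if
$P$ is topologically trivial. See [R, \S5].

(C) In a simply connected semisimple group, the centralizer of a semisimple
element is connected and reductive [St, Theorem 8.1].

\stm{Proposition 3.1.} \emph{A $G$-bundle on $\E$ has an entire multiplier
if and only if it is semistable and topologically trivial.}

We begin with vector bundles. Let $L_c$ be the line bundle with constant
multiplier $c\in\C^*$. Recall that each line bundle of degree zero is
isomorphic to $L_c$ for some $c$ in the annulus $D=\{|q|<|c|\le1\}$.

\stm{Lemma 3.2.} (i) \emph{A vector bundle $V$ with an entire multiplier $a$
is semistable of degree zero.}

(ii) \emph{A semistable vector bundle $V$ of degree zero has a constant
multiplier with eigenvalues in $D$.}

\pf{Proof.} (i) The multipliers $a(tz)$, $0\le t\le1$, together with a path
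from $a(0)$ to $1$, deform $V$ to the trivial bundle. Hence $\deg V=0$.
Choose $c\in\C^*$ such that $c\,a(0)$ has no eigenvalue in $q^\Z$. A section
of $V\otimes L_c$ is a holomorphic solution of $f(qz)=c\,a(z)f(z)$ on
$\C^*$. By lemma 2.3(ii), a non-zero solution would have a lowest term
$f_kz^k$, and then $q^kf_k=c\,a(0)f_k$. So $H^0(V\otimes L_c)=0$. For any
subbundle $V'\subset V$, Riemann--Roch now gives
$\deg V'\le\dim H^0(V'\otimes L_c)=0$.

(ii) We use induction on the rank $n$. Fix $e\in\E$. By Riemann--Roch,
$V(e)$ has $n$ linearly independent sections. Their wedge product is a
section of a line bundle of degree $n>0$, so it vanishes at some point $x$.
Thus a non-zero section of $V(e)$ vanishes at $x$, and gives a non-zero map
$\OO(x-e)\to V$. This map vanishes nowhere, since $V$ has no line subbundle
of positive degree. We obtain a subbundle $L_c\subset V$ with $c\in D$.

The quotient $V/L_c$ is semistable of degree zero, so it has a constant
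multiplier $A$ with eigenvalues in $D$. The extension splits over $\C^*$,
because $H^1(\C^*,\OO)=0$. Hence $V$ has a multiplier
$\left(\begin{smallmatrix}c&u(z)\\0&A\end{smallmatrix}\right)$, where
$u=\sum_{k\in\Z}u_kz^k$ is a row vector holomorphic on $\C^*$. The matrices
$(c-q^kA)\inv$, $k\ne0$, exist since $D\cap q^kD=\emptyset$. They are bounded
since they have limits as $k\to\pm\infty$. So
$v=\sum_{k\ne0}u_k(c-q^kA)\inv z^k$ converges on $\C^*$. Twisted conjugation
by $\left(\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\right)$ replaces $u$
by $u(z)+v(qz)A-c\,v(z)=u_0$. \qed

\stm{Lemma 3.3.} \emph{A semistable $G$-bundle $P$ on $\E$ admits a
holomorphic connection.}

\pf{Proof.} By (A) and lemma 3.2(ii), $\ad P$ has a constant multiplier, so
the trivial connection on $\C^*$ descends to it. Pull the connection form
back from the frame bundle $P\times^GGL(\g)$ to $P$. Compose it with a
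$G$-equivariant linear left inverse of $\ad:\g\to\mathfrak{gl}(\g)$, which
exists by complete reducibility. The result is a holomorphic connection form
on $P$. \qed

\pf{Proof of proposition 3.1.} Let $a$ be entire. The deformation used in
lemma 3.2(i) shows that $P_a$ is topologically trivial. The same lemma,
applied to the multiplier $\operatorname{Ad}a$, and (A) show that $P_a$ is
semistable.

Conversely, let $P$ be semistable and topologically trivial. By (B) it lifts
to the universal cover of $G$, and the lift has the same adjoint bundle. So
we may assume that $G$ is simply connected. Write $z=e^{2\pi it}$ and
$q=e^{2\pi i\tau}$. By lemma 3.3, $P$ has a holomorphic connection, which is
flat because $\E$ is a curve. Hence there are commuting elements
$\theta,\beta\in G$ such that $P$ is the quotient of $\C\times G$ by the two
maps
\[
(t,x)\mapsto(t+1,\theta\inv x),\qquad (t,x)\mapsto(t+\tau,\beta x). \tag{3.4}
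\]

Let $\theta=s\exp Y$ be the Jordan decomposition, with $s$ semisimple and
$Y\in\g$ nilpotent. Both $s$ and $Y$ are centralized by $\beta$. The
centralizer $H$ of $s$ is connected and reductive by (C), and it contains
$\exp(\tau Y)\beta$. Choose a Borel subgroup of $H$ containing this element,
and a maximal torus $T$ of that subgroup. Then
\[
\exp(\tau Y)\,\beta=\gamma\,\exp\Bigl(\sum_{\alpha>0}y_\alpha\Bigr),
\]
where $\gamma\in T$, the sum is over the positive roots of $H$, and
$y_\alpha$ lies in the root space of $\alpha$.

Being central in $H$, the element $s$ lies in $T$. Write $s=\exp(2\pi iX)$
with $X\in\operatorname{Lie}T$. For each root $\alpha$ of $H$ we have
$\alpha(s)=1$, so $\alpha(X)\in\Z$. Add to $X$ a large integer multiple of
the sum of the positive coroots of $H$. This does not change $s$, and it
makes $\alpha(X)\ge0$ for all $\alpha>0$.

Now put $F(t)=\exp(2\pi itX)\exp(tY)$, so that $F(t+1)=F(t)\theta$. In the
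new fiber coordinate $x'=F(t)x$, the maps (3.4) become
$(t,x')\mapsto(t+1,x')$ and $(t,x')\mapsto(t+\tau,ax')$, where
\begin{align*}
a=F(t+\tau)\,\beta\,F(t)\inv
&=\exp\bigl(2\pi i(t+\tau)X\bigr)\,\exp(\tau Y)\,\beta\,\exp(-2\pi itX)\\
&=\exp(2\pi i\tau X)\,\gamma\,
\exp\Bigl(\sum_{\alpha>0}z^{\alpha(X)}y_\alpha\Bigr).
\end{align*}
So $a$ is a multiplier of $P$, and it is entire, indeed polynomial, in $z$.
\qed

\vskip 2pt
\pf{Proof of theorem 1.2.} By proposition 2.1, every integral class contains
an entire loop. By proposition 2.2, two entire loops are twisted conjugate
in $G((z))$ exactly when their bundles are isomorphic, and stabilizers
coincide with automorphism groups. So the map is well defined and injective.
Its image is given by proposition 3.1. \qed

\stm{Remark 3.5.} We also recover [BG, Theorem 1.6], the tensor equivalence
between integral $q$-difference modules over $\C((z))$ and semistable vector
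bundles of degree zero. An entire loop $a$ in $GL_n$ defines both a vector
bundle and the module $\C((z))^n$ with operator $f\mapsto a(z)\inv f(qz)$,
compatibly with tensor products. All objects on either side arise in this
way, by lemma 3.2 and proposition 2.1. On both sides the morphisms from $a$
to $b$ are the rectangular matrices $g$ with $g(qz)a(z)=b(z)g(z)$. By lemma
2.3, the formal and the holomorphic ones are the same.

\sect{4. Groups that are not simply connected.}

\stm{Example 4.1.} Let $G=PGL_2$. Let $Q$ be the bundle defined by (3.4),
where $\theta$ and $\beta$ are the commuting images of
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $\ad Q$ is
the sum of the three line bundles of order two, so $Q$ is semistable. An
automorphism of $Q$ is determined by its action on $\ad Q$. It acts by a
scalar on each summand, and by $\pm1$ since it preserves the Killing form.
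Hence $\operatorname{Aut}Q$ is finite.

On the other hand, an entire loop $a$ in $PGL_2$ lifts to $SL_2$, so $P_a$
has a constant multiplier by lemma 3.2. The centralizer of that multiplier
in $PGL_2$ is infinite and embeds in $\operatorname{Aut}P_a$. Thus $Q$ comes
from no integral class. Moreover, no bijection between integral classes and
all semistable $PGL_2$-bundles can match stabilizers with automorphism
groups. The step of [BG] that fails here is in the proof of their Theorem
4.3, where two commuting semisimple elements are placed in one maximal torus.

\vskip 3pt
We need one more standard result.

(D) The Galois cohomology set $H^1(\C((z)),G)$ is trivial for every connected
linear algebraic group $G$ (Lang, Steinberg; see [Se, II.3.3 and III.2.3]).

\vskip 2pt
\pf{Proof of theorem 1.3.} Put $\E'=\C^*/p^\Z$ and $\zeta=e^{2\pi i/m}$. The
map $\pi:\E'\to\E$, $w\mapsto w^m$, is an unramified Galois covering of
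degree $m$, with group generated by $w\mapsto\zeta w$. For any $G$-bundle
$P$ on $\E$ we have $o(\pi^*P)=m\cdot o(P)=0$. Further, by (A), $\pi^*P$ is
semistable if and only if $P$ is. Indeed, a destabilizing subbundle of
$\ad P$ pulls back to one of $\pi^*\ad P$. Conversely, the maximal
destabilizing subbundle of $\pi^*\ad P$ is Galois invariant and descends.

Thus semistable bundles on $\E$ are the same as Galois equivariant bundles
on $\E'$ whose underlying bundle is semistable and topologically trivial. By
proposition 3.1, these are described by pairs $(a,h)$. Here $a$ is an entire
loop in $w$, the generator of the Galois group acts by
$(w,x)\mapsto(\zeta w,h(w)x)$, and the holomorphic map $h:\C^*\to G$
satisfies
\[
h(pw)\,a(w)\,h(w)\inv=a(\zeta w),\qquad
h(\zeta^{m-1}w)\cdots h(\zeta w)\,h(w)=1. \tag{4.2}
\]
Two pairs give isomorphic bundles on $\E$ exactly when they are related by
\[
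(a,h)\;\sim\;\bigl(g(pw)\,a(w)\,g(w)\inv,\;g(\zeta w)\,h(w)\,g(w)\inv\bigr)
\]
for some holomorphic $g:\C^*\to G$.

Since $a(\zeta w)$ is also entire, proposition 2.2 shows that the set of
equivalence classes is unchanged if $h$ and $g$ are taken in $G((w))$
instead. By proposition 2.1, it is again unchanged if $a$ is then allowed to
be any element of an integral class of $G((w))$.

The second equation of (4.2) is the cocycle condition for the extension
$\C((w))/\C((z))$. By (D) we can write $h=g(\zeta w)\inv g(w)$ with
$g\in G((w))$, so every pair is equivalent to one with $h=1$. A pair $(a,1)$
is just an element $a\in G((z))$ whose class becomes integral in $G((w))$.
Two such pairs are equivalent exactly when they are related by some
$g\in G((z))$. This gives the required bijection. Finally, if $a(z)$ is
entire, the pair $(a(w^m),1)$ describes $P_a$, so the bijection extends that
of theorem 1.2. \qed

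\sect{References}

{\footnotesize
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{[A]}] Atiyah M.F., \emph{Vector bundles over an elliptic curve.}
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\item[{[AnB]}] Anchouche B., Biswas I., \emph{Einstein--Hermitian connections
on polystable principal bundles over a compact K\"ahler manifold.}
Amer. J. Math. \textbf{123} (2001), 207--228.

\item[{[AzB]}] Azad H., Biswas I., \emph{On holomorphic principal bundles over
a compact Riemann surface admitting a flat connection, II.}
Bull. London Math. Soc. \textbf{35} (2003), 440--444.

\item[{[B]}] Biswas I., \emph{Moduli space of $G$-connections on an elliptic
curve.} arXiv:1504.01821.

\item[{[BEG]}] Baranovsky V., Evens S., Ginzburg V., \emph{Representations of
quantum tori and double-affine Hecke algebras.} arXiv:math/0005024.

\item[{[BG]}] Baranovsky V., Ginzburg V., \emph{Conjugacy classes in loop
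groups and $G$-bundles on elliptic curves.} Internat. Math. Res. Notices
(1996), no.~15, 733--751. Our references are to the version
arXiv:alg-geom/9607008.

\item[{[Bi]}] Birkhoff G.D., \emph{The generalized Riemann problem for linear
differential equations and the allied problems for linear difference and
$q$-difference equations.} Proc. Amer. Acad. Arts Sci. \textbf{49} (1913),
521--568.

\item[{[FGL]}] Fr\u{a}\c{t}il\u{a} D., Gunningham S., Li P., \emph{The
Jordan--Chevalley decomposition for $G$-bundles on elliptic curves.}
arXiv:2007.03229.

\item[{[FM]}] Friedman R., Morgan J.W., \emph{Holomorphic principal bundles
over elliptic curves.} arXiv:math/9811130.

\item[{[L]}] Liu D., \emph{$q$-conjugacy classes in loop groups.}
arXiv:1011.5085.

\item[{[LN]}] Li P., Nadler D., \emph{Uniformization of semistable bundles on
elliptic curves.} arXiv:1510.08762.

\item[{[PR]}] van der Put M., Reversat M., \emph{Galois theory of
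$q$-difference equations.} arXiv:math/0507098.

\item[{[R]}] Ramanathan A., \emph{Stable principal bundles on a compact Riemann
surface.} Math. Ann. \textbf{213} (1975), 129--152.

\item[{[RR]}] Ramanan S., Ramanathan A., \emph{Some remarks on the instability
flag.} T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\item[{[Sa]}] Sauloy J., \emph{Galois theory of Fuchsian $q$-difference
equations.} Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 925--968.

\item[{[Se]}] Serre J.-P., \emph{Galois cohomology.} Springer, 1997.

\item[{[St]}] Steinberg R., \emph{Endomorphisms of linear algebraic groups.}
Mem. Amer. Math. Soc. \textbf{80} (1968).

\item[{[W]}] Weil A., \emph{G\'en\'eralisation des fonctions ab\'eliennes.}
J. Math. Pures Appl. \textbf{17} (1938), 47--87.
\end{itemize}
}

\end{document}
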